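\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\hm}{hm}

\title{Temperleyan Domino Tilings with Many Holes}
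\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random domino tilings of Temperleyan domains in which the number of holes grows as the mesh tends to zero. With a fixed number of holes, Nicoletti \cite{Nic25} identified the height fluctuations as a Gaussian free field plus an independent harmonic function with discrete Gaussian boundary values. We prove that (1) this limit is unchanged when any number of further holes, of any shapes and in any positions, are cut out, provided the analytic capacity of their union tends to zero; (2) for holes away from the boundary, this condition is also necessary if the limit is to hold for every choice of marked squares; and (3) the limit theorem extends to a class of infinitely connected domains.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Kenyon \cite{Ken99} proved that the moments of the height function of a random domino tiling of a Temperleyan domain have a conformally invariant limit, and in the simply connected case he identified it as the Gaussian free field \cite{Ken01}. For a domain with $g$ holes, Nicoletti \cite{Nic25} showed that the limit is the sum of a Gaussian free field and an independent harmonic function whose values on the holes form a discrete Gaussian vector, as predicted in \cite[Lecture 24]{Gor21}. That proof uses theta functions on the double of the domain, a compact surface of genus $g$, together with computations from \cite{BN25}.

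Here we ask what remains of this theorem when the number of holes is unbounded. We cut out further holes, which may be of lattice size, may be one square apart, and may become dense in the domain. The answer is given by the \emph{analytic capacity}, the set function that governs removable singularities of bounded holomorphic functions. If the capacity of the new holes tends to zero, the limit does not change (Theorem~\ref{thm:suff}). If it does not, and the holes stay away from the boundary, the limit depends on the marked squares of the new holes (Theorem~\ref{thm:nec}). We also treat infinitely connected domains whose holes accumulate at finitely many points and are separated by annuli (Theorem~\ref{thm:inf}).

Analytic capacity enters as follows. Under Temperley's bijection, a hole acts on a random walk by carrying it to the marked square. The Green's function $G$ of this walk is nonnegative, and by conservation of flow its conjugate $G^*$ has no periods around the holes. Hence $\exp(-2\pi(G+\i G^*))$ is bounded and, up to lattice errors, holomorphic off the holes. Lemma~\ref{lem:remove} controls these errors uniformly in the geometry, and it follows that the walk converges to Brownian motion. The holes may still trap the walk at small scales, so no estimate is available uniformly down to the mesh. We therefore reach the height function through a trace formula which needs only macroscopic information. For the converse we choose the marked squares so as to maximize or minimize $G$, and apply a theorem of Tolsa \cite{Tol03}.

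As far as we know, earlier results of this type all fix the topology. Berestycki, Laslier and Ray \cite{BLR20,BLR} prove universality for Temperleyan graphs, in the plane and on a fixed surface, when the walk converges to Brownian motion and satisfies a crossing estimate at all scales. Dub\'edat and Gheissari \cite{DG15} obtain the periods of the height on a torus from convergence of the walk alone. Basok \cite{Bas23} identifies the limit on Riemann surfaces as a compactified free field. Chelkak and Deiman \cite{CD26}, for cylinders, and Basok \cite{Bas25}, for bordered surfaces, derive this form of the limit from general properties of the coupling function. Discrete Gaussians for lozenge tilings of domains with holes are obtained in \cite{BGG26}.

Several of our tools are borrowed. Lemma~\ref{lem:remove} follows Vitushkin's method of localizing and matching coefficients \cite{Vit67}. Deriving regularity of harmonic functions from planarity and an invariance principle is an idea of Yadin and Yehudayoff \cite{YY11}. Lemma~\ref{lem:policy} is policy improvement \cite{How60}, and the recovery of a kernel from its cyclic products in Lemma~\ref{lem:determine} is close in spirit to \cite{CD26,Bas25}.

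As in \cite{Nic25}, the field converges in the sense of moments at distinct points. We do not identify the limits that arise when the capacity stays positive; near-critical dimers \cite{BMR26} suggest what some of them should be.

\subsection{Results}

Tile the plane by squares of side $\eps/2$ centered at the points of $\frac\eps2\Z^2$. We identify these squares with the cells of the lattice $\eps\Z^2$. Edges are white, while vertices and faces are black (types $B_0$ and $B_1$ of \cite{Ken99}). An \emph{even polyomino} is a connected union of squares, bounded by disjoint simple curves, whose convex and concave corner squares are all faces. Its \emph{holes} are then disjoint simply connected subcomplexes of $\eps\Z^2$, and we assume that each contains an edge. To make a \emph{Temperleyan polyomino}, delete one face $\tilde d_0$ next to the outer boundary and restore one vertex on the rim of each hole. These are the \emph{marked squares}.

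The \emph{height function} $h$ of a tiling is defined at the corners of the squares, which we call lattice points. Along a side with a white square on its left, $h$ gains $3$ if the side crosses a domino and loses $1$ otherwise. We fix $h$ on the outer boundary, choose the tiling uniformly, and write $\bar h=h-\E h$.

Let $U$ be a bounded domain whose boundary consists of disjoint piecewise smooth Jordan curves $A_0,\dots,A_g$, with $A_0$ outermost, and fix points $d_j\in A_j$. Let $P^0_\eps$ be Temperleyan polyominoes approximating $U$ as in \cite[Section 1.2]{Nic25}: their boundaries follow $\partial U$ within $O(\eps)$ and are flat near the marked squares. In the proof of Theorem~\ref{thm:suff} we use only that
\begin{itemize}
\item[(A)] the boundary curves converge uniformly, as parametrized curves, to the $A_j$; the marked squares converge to the $d_j$; and each restored square has exactly one neighbor in $P_\eps^0$.
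\end{itemize}
We call the holes $H_1,\dots,H_g$ of $P^0_\eps$ \emph{large}, and write $Z_j$ for the value of $\bar h$ on the boundary of $H_j$.

Let $\hm_j$ be the harmonic measure of $A_j$ in $U$, and put $\boldsymbol\tau_{ij}=\frac12\int_U\nabla \hm_i\cdot\nabla \hm_j$. Put $\mathbf e=\boldsymbol\Delta-\sum_{j\ge1}\int_{d_0}^{d_j}\vec\omega$, where $\vec\omega$ is the normalized basis of holomorphic forms on the double of $U$ and $\boldsymbol\Delta$ is the vector of Riemann constants \cite[Section 2.2]{Nic25}. Let $\mathsf N\in\Z^g$ have law proportional to $\exp(-\pi(\mathsf n-\mathbf e)\cdot\boldsymbol\tau(\mathsf n-\mathbf e))$, and set
\[
\mathcal Z=4(\mathsf N-\E\mathsf N),\qquad \mathfrak h_U=\frac4{\sqrt\pi}\,\mathrm{GFF}_U+\sum_{j=1}^g\mathcal Z_j\hm_j .
\]
Here $\mathrm{GFF}_U$ is independent of $\mathsf N$, and its covariance is the Dirichlet Green's function with singularity $-\frac1{2\pi}\log|z-z'|$. Theorems 1.1 and 1.2 of \cite{Nic25}, in their moment form, say that for $P^0_\eps$
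\begin{equation}\label{eq:limit}
\lim_{\eps\to0}\E\Big[\prod_jZ_j^{m_j}\prod_i\bar h(z_i^\eps)\Big]=\E\Big[\prod_j\mathcal Z_j^{m_j}\prod_i\mathfrak h_U(z_i)\Big]
\end{equation}
for all integers $m_j\ge0$, distinct points $z_i\in U$, and lattice points $z_i^\eps=z_i+O(\eps)$.

Now let $P_\eps$ be a tileable Temperleyan polyomino with the same outer boundary, large holes and marked squares as $P^0_\eps$, and with any number of \emph{extra holes}. Let $E_\eps$ be the union of the closed squares of the extra holes, marked squares included. The analytic capacity of a compact set $E$ is
\[
\gamma(E)=\sup\big\{|f'(\infty)|:\ f\text{ holomorphic on }\C\setminus E,\ |f|\le1\big\},\qquad f'(\infty)=\lim_{z\to\infty}z(f(z)-f(\infty)).
\]

\begin{theorem}\label{thm:suff}
If $\gamma(E_\eps)\to0$, then \eqref{eq:limit} holds for $P_\eps$, for any lattice points $z_i^\eps\to z_i$. Moreover $(Z_1,\dots,Z_g)$ converges in distribution to $\mathcal Z$.
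\end{theorem}

\begin{theorem}\label{thm:nec}
Suppose that the extra holes lie in a fixed compact subset of $U$ and that $\gamma(E_\eps)\not\to0$. Then, along a sequence $\eps\to0$, the extra holes can be marked in two ways, giving tileable polyominoes $P^+_\eps$ and $P^-_\eps$, with the following property. Some second or third joint moment of increments of $\bar h$ along disjoint segments in $U$ converges for both families, and the two limits differ.
\end{theorem}

These moments are linear combinations of those in \eqref{eq:limit}, so we obtain an exact criterion.

\begin{cor}
For extra holes in a fixed compact subset of $U$, the limit \eqref{eq:limit} holds for every tileable choice of their marked squares if and only if $\gamma(E_\eps)\to0$.
\end{cor}

The facts recalled in Section~\ref{sec:cap} give some examples.
\begin{itemize}
\item It suffices that the diameters of the extra holes have sum $o(1)$. Thus $o(1/\eps)$ holes of bounded lattice size may be placed anywhere.
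\item This number is optimal. Such holes, placed at spacing $O(\eps)$ along a segment, have capacity bounded below, since boundedly many translates of their union cover the segment.
\item The extra holes are arbitrary if they lie within $o(1)$ of a compact set $\Sigma$ with $\gamma(\Sigma)=0$. For the four-corner Cantor set \cite{Gar70}, they may cover $\Sigma$ with total diameter bounded below.
\item If they cover, and shrink to, a Cantor set $\Sigma\subset U$ with $\gamma(\Sigma)>0$, the limit depends on the marks. So no limit theorem can hold for all infinitely connected domains.
\end{itemize}

Our last result allows infinitely many holes that survive in the limit. Let $U$ be a bounded domain whose boundary consists of an outer curve $A_0$, curves $A_1,A_2,\dots$ with marked points as before, and a finite set $\mathcal A$, disjoint from the curves, with $\sup_{z\in A_j}\dist(z,\mathcal A)\to0$. Assume that for each $a\in\mathcal A$ there are $\lambda>1$ and radii $r_m\downarrow0$ such that
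\begin{equation}\label{eq:annuli}
\text{the annuli }\{r_m/\lambda<|z-a|<\lambda r_m\}\text{ are disjoint and contained in }U .
\end{equation}
Nothing is assumed about the number of holes between consecutive annuli. Let $U_N$ be the domain bounded by $A_0,\dots,A_N$. Say that $P^0_\eps$ \emph{approximates} $U$ if (A) holds for each fixed $j$, and for each $\eta>0$ there is an $N$ such that, for small $\eps$, all holes other than $H_1,\dots,H_N$ lie within $\eta$ of $\mathcal A$.

\begin{theorem}\label{thm:inf}
Let $U$ satisfy \eqref{eq:annuli}. Fix distinct points $z_i\in U$ and finitely many exponents $m_j$. Then the right side of \eqref{eq:limit}, computed in $U_N$, converges as $N\to\infty$. Its limit equals the left side of \eqref{eq:limit} for every tileable family $P_\eps$ obtained from approximations of $U$ by adding extra holes with $\gamma(E_\eps)\to0$.
\end{theorem}

Section~\ref{sec:prelim} collects known facts and introduces the random walk. Section~\ref{sec:walk} proves that the walk converges, and Section~\ref{sec:moments} deduces Theorem~\ref{thm:suff}. Sections~\ref{sec:nec} and~\ref{sec:inf} prove Theorems~\ref{thm:nec} and~\ref{thm:inf}.

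\section{Preliminaries}\label{sec:prelim}

Constants $c,C>0$ do not depend on $\eps$. We use standard estimates for simple random walk: the Harnack inequality, difference estimates for harmonic functions, the Beurling estimate, and the asymptotics of the potential kernel \cite{LL10}.

\subsection{Analytic capacity}\label{sec:cap}

The capacity $\gamma$ is monotone and translation invariant. It is continuous along decreasing sequences of compact sets, positive on segments, and at most the sum of the radii of any finite family of covering discs \cite[Chapter 1]{Tol14}. We need two theorems of Tolsa \cite{Tol03}, in which the constants are absolute.
\begin{itemize}
\item[(T1)] For compact sets $E_i$ we have $\gamma(E_1\cup\dots\cup E_m)\le C\sum_i\gamma(E_i)$.
\item[(T2)] Every compact set $E$ supports a positive measure $\nu$ with $\nu(E)\ge c\gamma(E)$ and $\|\frac1z*\nu\|_{L^\infty(\C)}\le1$.
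\end{itemize}
By Cauchy's formula, such a measure satisfies $\nu(B(z,r))\le r$ for every disc.

\subsection{The random walk of a domain with holes}

Fill the holes of $P_\eps$ and restore $\tilde d_0$. The resulting cells form an open topological disc $D$, bounded by a closed lattice path $\partial D$. If this path visits a vertex or an edge twice, we regard the two visits as distinct. Let $\mathcal G$ be the planar graph of vertices and edges of $D\cup\partial D$, with one edge of $\partial D$ bordering $\tilde d_0$ removed. Thus $\tilde d_0$ becomes part of the outer face. Let the root $o$ be the clockwise endpoint of the removed edge.

Put \emph{arrows} along the rest of $\partial D$, pointing toward $o$, and along a spanning tree of each hole, pointing toward its marked vertex. A vertex other than $o$ with no outgoing arrow is \emph{free}. The walk $X$ follows the arrow when there is one, steps to a uniform neighbor from a free vertex, and stops at $o$. Write $p(x,y)$ for its transition probabilities. A function $u$ is \emph{harmonic} at $x$ if $u(x)=\sum_yp(x,y)u(y)$. Vertices outside $\partial D$ and the large holes are called \emph{inner}.

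By Temperley's bijection \cite{KPW00}, each hole, less its marked square, has exactly one tiling that matches every vertex along its arrow. We insert these tilings and use them to extend $h$ into the holes. Tilings of $P_\eps$ then correspond to spanning trees of $\mathcal G$ that are directed toward $o$ and contain all the arrows. In particular, $P_\eps$ is tileable exactly when $X$ can reach $o$ from every vertex.

We will often use the following remark.
\begin{itemize}
\item[(M)] If $u$ is harmonic on a finite set which the walk leaves almost surely, then from any vertex of the set some path leaves it along which $u$ is nondecreasing. The same holds with ``nonincreasing''.
\end{itemize}
Indeed, among the vertices reachable by nondecreasing paths of possible steps, take one that maximizes $u$. If it lies in the set, all its successors have the same value, and we may continue until we exit.

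A \emph{form} is an antisymmetric function on oriented edges, and $\dd u(xy)=u(y)-u(x)$. For a vertex $x\ne o$ and a bounded face $f$, set
\[
(K\alpha)(x)=\sum_yp(x,y)\alpha(xy),\qquad (K\alpha)(f)=\sum_{e\in\partial f}\alpha(e),
\]
with $\partial f$ oriented counterclockwise. The signs around each quadrilateral (vertex, edge, face, edge) multiply to $-1$. So $K$ is a Kasteleyn matrix for our measure, in which the dominoes excluded by the arrows have weight zero.

Let $G(x,y)$ be one quarter of the expected number of visits to a free vertex $y$ by the walk from $x$, and put $G(x,y)=0$ for $y\in\partial D$. Let $J_x(yy')$ be the expected net number of traversals of $yy'$. This flow is divergence free away from $x$ and $o$. It equals $G(x,y)-G(x,y')$ when $y$ is free and $y'$ is free or on $\partial D$. Define $G^*(x,\cdot)$ on faces, vanishing on the outer face, by
\[
G^*(x,\text{left face of }yy')-G^*(x,\text{right face of }yy')=-J_x(yy').
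\]
It has monodromy $-1$ around $x$ and none around the holes. The function $\Phi(x,\cdot)=G(x,\cdot)+\i G^*(x,\cdot)$, with real part on vertices and imaginary part on faces, is discrete holomorphic away from $x$ and the holes. First-step analysis shows that the columns of $K^{-1}$ indexed by a free vertex $y$ and by a face $f$ are $-4\,\dd G(\cdot,y)$ and $-\dd G^*(\cdot,f)$, the latter computed on local branches. A superscript $0$ will refer to $P^0_\eps$.

\subsection{Results of \cite{Ken99} and \cite{Nic25}}

Apart from \eqref{eq:limit}, the following facts are needed only in Section~\ref{sec:nec}.
\begin{itemize}
\item[(K1)] \cite[Theorem 13]{Ken99} The coupling function $K^{-1}$ of $P^0_\eps$, minus that of the whole plane and divided by $\eps$, converges locally uniformly on $U\times U$. In the notation above, the first differences in $x$ of $\Phi^0(x,y)$ converge, and Kenyon's kernel $F_+(x,y)$ is the limit of $4\partial_x\Phi^0(x,y)$. It is holomorphic in both variables, apart from the pole $\frac{2}{\pi(y-x)}$.
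\item[(K2)] \cite[proof of Proposition 20]{Ken99} Suppose that the rescaled coupling function converges in this way in an open set. Then joint moments of increments of $\bar h$ along $n$ disjoint paths in that set converge to the iterated integral of a smooth form. The coefficient of $dz_1\cdots dz_n$ in this form is a fixed nonzero constant times $\det(\mathbf 1_{i\ne j}F_+(z_i,z_j))$.
\item[(K3)] \cite[Lemma 3.1]{Nic25} For $P^0_\eps$ and fixed $y\in U$, the form $F_+(x,y)\,dx$ extends meromorphically to the double of $U$ and has a simple pole at $x=d_0$.
\end{itemize}

\section{The walk among holes of small capacity}\label{sec:walk}

In this section and the next we assume that $\gamma(E_\eps)\to0$.

\subsection{A removability lemma}

\begin{lem}\label{lem:remove}
Let $\cV\subset\C$ be finite and nonempty and let $L\ge1$. Put $\delta(z)=\dist(z,\cV)$ and $\widehat\cV=\{\delta\le L\eps\}$. Let $f$ be $C^1$ on an open set $\Omega$, with $|f|\le1$, and with $|\bar\partial f|\le L\eps^2\delta^{-3}$ off $\widehat\cV$. Then for $\chi\in C_c^\infty(\Omega)$,
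\[
\Big|\int f\,\bar\partial\chi\Big|\le C(L,\chi)\,\gamma(\widehat\cV).
\]
\end{lem}

\begin{proof}
The function $f_1=\chi f-\frac1{\pi z}*(f\bar\partial\chi)$ is bounded by $C(\chi)$ and vanishes at infinity. It satisfies $\bar\partial f_1=\chi\bar\partial f$ and $f_1'(\infty)=-\frac1\pi\int f\bar\partial\chi$.

For $z\notin\widehat\cV$, let $a=a(z)$ be a nearest point of $\cV$. Let $b=b(z)$ be a nearest point among those of $\cV$ at distance at least $4\delta(z)$ from $z$, and put $\delta'(z)=|z-b|$. Define
\[
k(\zeta,z)=\frac1{\zeta-z}\cdot\frac{z-a}{\zeta-a}\cdot\frac{z-b}{\zeta-b},\qquad
f_2(\zeta)=\frac1\pi\int_{\Omega\setminus\widehat\cV}k(\zeta,z)\,\chi(z)\,\bar\partial f(z)\,dA(z),
\]
omitting the last factor of $k$ if there is no such $b$. Then $f_1-f_2$ is holomorphic off $\widehat\cV$ and continuous up to $\partial\widehat\cV$, and $f_2=O(\zeta^{-2})$ at infinity. By the maximum principle and the definition of $\gamma$, it suffices to bound $f_2$ on $\partial\widehat\cV$. After scaling to $\eps=1$, we must show that
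\begin{equation}\label{eq:kbound}
\int_{\{\delta>L\}}\delta(z)^{-3}|k(\zeta,z)|\,dA(z)\le C\qquad\text{whenever }\delta(\zeta)=L .
\end{equation}
Put $R=|\zeta-z|$. Both $|\zeta-a|$ and $|\zeta-b|$ are at least $1$.

Suppose first that $R\le5\delta$. Since $|a-b|\ge\frac34\delta'$, we have $|\zeta-a||\zeta-b|\ge\frac38\delta'$. Thus $|k|\le3\delta/R$, which also holds if $b$ does not exist. This region contributes at most $C\int R^{-1}\min(1,R^{-2})\,dA<\infty$.

Now suppose that $R>5\delta$. A point of $\cV$ nearest to $\zeta$ lies at distance between $4\delta$ and $2R$ from $z$. So $b$ exists and $\delta'\le2R$. Moreover $|\zeta-a|\ge R/2$ and $|\zeta-b|\ge\max(1,R-\delta')\ge R/(2\delta')$. The integrand is therefore at most $4\delta'^2\delta^{-2}R^{-3}$.

For dyadic $S\ge1$ let $\mathcal Y_S=\{\delta>L,\ S\le\delta'<2S\}$. We claim that every square $Q$ of side $S/4$ satisfies
\[
\int_{Q\cap \mathcal Y_S}\delta^{-2}\,dA\le C\log 2S .
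\]
This is clear if $\delta\ge S/2$ on $Q$. Otherwise some $a_0\in\cV$ is at distance less than $S$ from all of $Q$. For $z\in Q\cap \mathcal Y_S$ we then have $|z-a_0|<\delta'(z)$, which forces $|z-a_0|<4\delta(z)$. Hence $\delta(z)\ge\max(1,|z-a_0|/4)$, and the claim follows.

Summing over a grid of such squares, and using $R\ge S/2$, we see that $\mathcal Y_S$ contributes at most $CS^2\cdot S^{-3}\log2S$. The sum over $S$ converges, which proves \eqref{eq:kbound}.
\end{proof}

\subsection{Convergence to Brownian motion}

Let $Y$ be the walk on all of $\eps\Z^2$ which follows the arrows of the extra holes and is a simple random walk elsewhere. It agrees with $X$ until it hits $\partial D$ or a large hole. By tileability it leaves every bounded set. Scale so that $\overline U\subset\frac14\D$, where $\D$ is the unit disc.

\begin{prop}\label{prop:BM}
\begin{enumerate}[(a)]
\item Every harmonic polynomial $q$ is the uniform limit on $\frac12\overline\D$ of functions that are harmonic for $Y$.
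\item If $x_\eps\to x\in\frac12\D$, then $Y$ started at $x_\eps$ and stopped on leaving $\frac12\D$ converges in law to Brownian motion, in the uniform metric modulo reparametrization.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x_\eps\to x\in\frac12\overline\D$. In this proof $G$, $G^*$ and $\Phi$ refer to $Y$ started at $x_\eps$ and killed on leaving $\D$.

\emph{The limit in an annulus.} In $\mathbb A=\{\frac12<|z|<1\}$ the walk is simple. Each time it reaches a given circle in $\mathbb A$, it has probability bounded below of being killed before it returns to a given smaller circle in $\mathbb A$. So $G$ is bounded on $\{|z|\ge r\}$ for each $r>\frac12$. Add a constant to $G^*$ so that it vanishes at a fixed point of $\mathbb A$, and pass to a subsequence. Then $\Phi$ converges in $\mathbb A$ to a holomorphic function $\Phi_\infty$, with monodromy $-\i$ and with real part vanishing on $\partial\D$.

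\emph{Interpolation.} Let $B\ge0$ be the centered quadratic B-spline. It is $C^1$ and compactly supported, and $\sum_{k\in\Z}k^jB(t-k)$ equals $1$, $t$, $t^2+\frac14$ for $j=0,1,2$. With $\phi(z)=B(\Re z/\eps)B(\Im z/\eps)$, set
\[
\widetilde\Phi(z)=\sum_{\text{vertices }y}G(y)\phi(z-y)+\i\sum_{\text{faces }f}G^*(f)\phi(z-f).
\]
Each of the two sums reproduces harmonic polynomials of degree at most two. Also $\Re\widetilde\Phi\ge0$.

Let $\cV$ consist of $x_\eps$ and the vertices of the extra holes. Fix a compact subset of $\D$, and let $z$ lie in it with $\delta(z)>L\eps$, where $L$ is a large constant. On a box of bounded lattice size around $z$, the discrete holomorphic function $\Phi$ differs from a quadratic polynomial in $z$ by at most a constant times the third differences of $G$. Since $G$ is nonnegative and harmonic on a disc of radius $c\delta(z)$, these differences are $O((\eps/\delta)^3\Re\widetilde\Phi(z))$. Hence $|\bar\partial\widetilde\Phi|\le C\eps^2\delta^{-3}\Re\widetilde\Phi$. As $te^{-t}$ is bounded, for $s\in\{\pi,2\pi\}$ we get
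\[
|e^{-s\widetilde\Phi}|\le1,\qquad|\bar\partial e^{-s\widetilde\Phi}|\le C\eps^2\delta^{-3}.
\]
Apart from one disc of radius $L\eps$, the set $\widehat\cV$ is covered by $O(L^2)$ translates of $E_\eps$. So (T1) gives $\gamma(\widehat\cV)\to0$.

\emph{Identification.} The function $e^{-2\pi\widetilde\Phi}$ is single valued; we cut it off smoothly within $L\eps$ of $x_\eps$. By Lemma~\ref{lem:remove}, any weak-$*$ limit $\varphi$ of it is holomorphic in $\D$. On $\mathbb A$ it equals $e^{-2\pi\Phi_\infty}$, so it has modulus one and degree one on $\partial\D$. Thus $\varphi$ is a M\"obius map of $\D$.

Suppose that its zero is not $x$. Choose a segment from $x$ to $\partial\D$ that avoids the zero. Off this segment $e^{-\pi\widetilde\Phi}$ is single valued, and its weak-$*$ limits are holomorphic. The square of such a limit equals $\varphi$ in $\mathbb A$, and hence on the whole slit disc. This is impossible at a simple zero. So $\varphi(x)=0$, and $G$ converges in $\mathbb A$ to the Green's function $G_\D(x,\cdot)$ of the disc.

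Let $\tau$ be the exit time from $\D$. Let $\chi$ be smooth, equal to $0$ on $\frac23\D$ and to $1$ off $\frac34\D$. With $\Delta_\eps u(y)=\sum_{y'\sim y}(u(y')-u(y))$, Dynkin's formula gives
\[
\E_{x_\eps}q(Y_\tau)=\sum_yG(y)\Delta_\eps(\chi q)(y)\longrightarrow\int_\D G_\D(x,\cdot)\Delta(\chi q)\,dA=q(x).
\]
Since $x_\eps$ was arbitrary, the harmonic functions $y\mapsto\E_yq(Y_\tau)$ prove (a).

By (a) and optional stopping, any limit of the exit law of $Y$ from a disc in $\frac12\D$, started at the center, has the same harmonic moments as the uniform law on the circle. So it is that law, and by compactness the convergence is uniform in the center. The successive exit points from discs of radius $\eta$ therefore converge to those of Brownian motion. Letting $\eta\to0$ gives (b).
\end{proof}

Part (b) will be used in two ways. First, for small $\eps$ the walk follows any fixed thin tube with probability bounded below. Second, a walk started in $B(z,\eta)$ surrounds this disc before leaving $B(z,r)$ with probability at least $1-\vartheta(\eta/r)$ for small $\eps$, where $\vartheta(0+)=0$.

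\subsection{Limits of harmonic functions}

A continuous function that is constant along a piece of $\partial U$ will be extended by that constant outside $U$.

\begin{lem}\label{lem:compact}
Let $u_\eps$ be uniformly bounded on the vertices of $\mathcal G$ in an open set $\Omega$. Suppose that it is harmonic at the inner vertices of $\Omega$, and constant on $\partial D\cap\Omega$ and on each $H_j\cap\Omega$. Then a subsequence converges locally uniformly to a continuous function which is harmonic in $\Omega\cap U$ and constant on each $A_j\cap\Omega$.
\end{lem}

\begin{proof}
Assume that $|u_\eps|\le1$, and let $x,x'\in B(z,\eta)$ with $\overline{B(z,r)}\subset\Omega\cap U$. By (M), some path from $x'$ to $\partial B(z,r)$ has $u_\eps\ge u_\eps(x')$ throughout. A loop around $B(z,\eta)$ must meet this path, so $u_\eps(x)\ge u_\eps(x')-2\vartheta(\eta/r)$. If instead $z\in\partial U$, such a loop meets the discrete boundary, so $u_\eps(x)$ is within $2\vartheta(\eta/r)$ of the boundary constant. This gives asymptotic equicontinuity. Limits have the mean value property by Proposition~\ref{prop:BM}.
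\end{proof}

The same loops show that the exit law of $X$ from a piecewise smooth subdomain of $U$ converges to harmonic measure, where we also stop $X$ on hitting $\partial D$ or a large hole.

We write $\partial_nw(d_j)$ for the normal derivative in a conformal coordinate that straightens $A_j$ near $d_j$. By reflection, it exists when $w$ is harmonic near $d_j$ and constant on $A_j$.

\begin{lem}\label{lem:hopf}
Let $j\ge1$. Let $w_\eps$ be constant on $H_j$ and harmonic at all vertices near $d_j$, including the marked vertex. If $w_\eps\to w$ uniformly near $d_j$, then $\partial_nw(d_j)=0$.
\end{lem}

\begin{proof}
Suppose not. After subtracting constants and possibly changing sign, $w_\eps=0$ on $H_j$ and $w>0$ in $\overline B\cap U$, for a small disc $B$ centered at $d_j$. Apply (M) with $H_j$ collapsed to its marked vertex, and keep the part of the path after its last visit to $H_j$. We get a path $\ell$ from the marked vertex to $\partial B$, otherwise disjoint from $H_j$, on which $w_\eps\le0$.

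Start $Y$ at a fixed point of $B$ inside $A_j$, and stop it at the exit time $\tau$ from $B$. Let $I_t$ indicate that $Y$ has met $\ell\setminus H_j$ since its last visit to $H_j$. When $I$ switches on we have $w_\eps\le0$, and when it switches off we have $w_\eps=0$. While it is on, $w_\eps(Y_t)$ has martingale increments. So $I_tw_\eps(Y_t)$ is a supermartingale, and
\[
\E[I_\tau w_\eps(Y_\tau)]\le0 .
\]

Take two thin tubes from the starting point which cross $A_j$ on opposite sides of $d_j$, then cross each other in $B\cap U$, and then leave $B$ at points of $U$. Given a trajectory in each tube, consider their parts after the last visit to $H_j$. By (A), these two parts and an arc of $\partial H_j$ enclose the start of $\ell$, so $\ell$ meets one of them. It follows that for one of the two tubes, every trajectory has $I_\tau=1$. Hence $I_\tau w_\eps(Y_\tau)\ge c$ with probability at least $c$. This variable is always at least $-o(1)$, so we have a contradiction.
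\end{proof}

\section{Comparing the joint moments}\label{sec:moments}

\subsection{A formula for the cumulants}

Fix distinct points $z_1,\dots,z_n$ with $n\ge2$. Each lies in $U$, or is a smooth unmarked point of some $A_j$ with $j\ge1$, in which case it stands for one factor $Z_j$. Choose disjoint simple arcs $\pi_k$ from $z_k$ to points $q_k\in A_0$, made of finitely many horizontal and vertical segments. They lie in $U$ except for their endpoints, and they meet $\partial U$ transversally at smooth unmarked points.

The $k$th \emph{cut} is a simple path of faces $f_0,\dots,f_m$ that follows $\pi_k$, segment by segment, until it first crosses $\partial D$. If $z_k\in U$, then $z_k^\eps$ is the common corner of a vertex $v_k$ and a face, and we take that face as $f_0$. If $z_k\in A_j$, let $f_0$ be the first face, coming from $U$, that has a vertex $v_k$ in $H_j$, and let $z_k^\eps$ be their common corner. Cuts may run through extra holes, but they cross no edge of a large hole.

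Let $e_i=x_iy_i$, $1\le i\le m+1$, be the edges crossed, with $x_i$ on the left, and put $x_0=v_k$. Let $\sigma_k$ be the form with $\sigma_k(y_ix_i)=1$ which vanishes on all other edges. For a function $u$ on the vertices, define
\begin{equation}\label{eq:T}
T_ku(x)=\E_x\sum_{t}\sigma_k(X_t,X_{t+1})\big(u(X_{t+1})-u(v_k)\big).
\end{equation}
This depends only on the values of $u$ next to the cut. The function $T_ku$ is harmonic off the cut and constant on each large hole. It is also constant on each of the two arcs of $\partial D$ between $\tilde d_0$ and the cut.

\begin{prop}\label{prop:trace}
The joint cumulant of $h(z_1^\eps),\dots,h(z_n^\eps)$ equals
\[
c_n\sum_\rho\tr\big(T_1T_{\rho(2)}\cdots T_{\rho(n)}\big),
\]
where $\rho$ runs over the permutations of $\{2,\dots,n\}$ and $c_n$ depends only on $n$.
\end{prop}

\begin{proof}
Compute $h(z_k^\eps)$ along the left side of the cut. Up to an additive constant and a universal factor $\pm4$, it is the number of dominoes $(x_i,e_i)$ present, minus the number of dominoes $(f_i,e)$ present with $e$ on the clockwise arc of $\partial f_i$ from $x_i$ to $x_{i+1}$. Let $K_k$ keep only the corresponding entries of $K$, with these signs.

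The cuts are disjoint. By Kasteleyn's theorem, the coefficients of $\det(K+\sum t_kK_k)/\det K$ that are multilinear in the $t_k$ are the joint moments of these counts. Taking the logarithm shows that their cumulant is
\[
(-1)^{n-1}\sum_\rho\tr(L_1L_{\rho(2)}\cdots L_{\rho(n)}),\qquad L_k=K^{-1}K_k .
\]

The form $L_k\alpha$ has zero circulation around every bounded face off the cut. It can therefore be written uniquely as $\dd w+\beta$, with $w(o)=0$ and $\beta$ supported on $e_1,\dots,e_{m+1}$. Write $w=M_k\alpha$. Both $L_l$ and $M_l$ annihilate $\beta$ for $l\ne k$. So in the trace we may replace each $L_k$ by $\dd M_k$, and then, by cyclicity, by $M_k\dd$.

It remains to check that $M_k\dd u=T_ku$, and we may assume that $u(v_k)=0$. Put $\beta(y_ix_i)=u(x_i)$. At each face $f_i$, both $K\beta$ and $K_k\dd u$ equal $u(x_{i+1})-u(x_i)$. At a vertex $x$,
\[
(K_k\dd u-K\beta)(x)=-\sum_yp(x,y)\sigma_k(xy)u(y).
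\]
Hence $K(\dd w+\beta)=K_k\dd u$ exactly when
\begin{equation}\label{eq:w}
w(x)=\sum_yp(x,y)\big(w(y)+\sigma_k(xy)u(y)\big)\qquad\text{for all }x\ne o .
\end{equation}
The solution with $w(o)=0$ is \eqref{eq:T}.
\end{proof}

\subsection{The limit of the operators $T_k$}

Let $N_k(s)$ be the closed $s$-neighborhood of $\pi_k$. Take $s_*$ so small that the sets $N_k(2s_*)$ are disjoint, avoid the marked points, and meet $\partial U$ only near the ends of the arcs.

For $s\le s_*$, let $\cH^\eps_k(s)$ be the space of functions that are harmonic at the inner vertices of $N_k(s)$, and constant on $\partial D\cap N_k(s)$ and on each $H_j\cap N_k(s)$. Let $\cH_k(s)$ be the corresponding space of continuous functions on $N_k(s)$, with the supremum norm. The range of $T_l$ lies in $\cH_k^\eps(s_*)$ for $l\ne k$.

Let $u\in\cH^\eps_k(s)$ with $u(v_k)=0$, and let $w=T_ku$. Write $W_t=\sum_{t'<t}\sigma_k(X_{t'},X_{t'+1})$ for the net number of crossings of the cut. Let $\tau$ be the exit time from a set of inner vertices in $N_k(s)$. Since $u(X_{t\wedge\tau})$ is a martingale,
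\begin{equation}\label{eq:local}
w(x)-\E_xw(X_\tau)=\E_x\sum_{t<\tau}\sigma_k(X_t,X_{t+1})u(X_{t+1})=\E_x[W_\tau u(X_\tau)].
\end{equation}
Near an interior tip $z_k$ the walk may wind very many times, so we need a bound that does not involve the size of $W_\tau$. Let $Q_r$ be the closed square of side $2r$ centered at $z_k$.

\begin{lem}\label{lem:tip}
Let $z_k\in U$, let $r$ be small, and let $\tau$ be the hitting time of the boundary of the largest lattice rectangle $Q\subset Q_r$. For $\eps\le\eps_0(r)$, every $u$ that is harmonic inside $Q$ with $u(v_k)=0$ satisfies
\[
\big|\E_x[W_\tau u(X_\tau)]\big|\le C\max_Q|u|,\qquad x\in Q\setminus Q_{r/3},
\]
with an absolute constant $C$.
\end{lem}

\begin{proof}
Write $\|u\|=\max_Q|u|$. By symmetry, assume that $\Re(x-v_k)\ge r/4$. Suppose first that $u>0$ on the horizontal segment from $x$ to the right side of $Q$.

There is a simple path of faces from $f_0$ out of $Q$ that crosses only edges $yy'$ with $u(y)u(y')\le0$. Otherwise $f_0$ would be surrounded by a cycle on which $u$ has a strict sign. This cycle would surround $v_k$, contradicting $u(v_k)=0$. Let $\sigma'$ and $W'$ belong to this new cut.

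The quantity $|u(y')|-\operatorname{sgn}(u(y))\,u(y')$ is always nonnegative, and it is at least $|u(y')|$ when $u(y)u(y')\le0$. Its expected sum along the walk up to time $\tau$ is $\E_x|u(X_\tau)|-|u(x)|$; this is the discrete Tanaka formula. By the second equality in \eqref{eq:local}, $|\E_x[W'_\tau u(X_\tau)]|\le\|u\|$.

On $Q$ the form $\sigma_k-\sigma'$ is exact. So $W_\tau-W'_\tau$ may be computed along the horizontal segment followed by an arc of $\partial Q$. The new cut does not cross the segment, and the old one crosses it at most once. Each crosses $\partial Q$ once. Hence $|W_\tau-W'_\tau|\le3$, and the desired bound holds with $C=4$.

For general $u\neq0$, Proposition~\ref{prop:BM}(a) provides a harmonic function $\ell$ with $\ell(v_k)=0$ and $\|\ell\|\le2r$, such that $\ell\ge r/8$ on the segment. Apply the first case to $u+\kappa\ell$ and to $\kappa\ell$, where $\kappa=9\|u\|/r$, and subtract.
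\end{proof}

\begin{prop}\label{prop:T}
There are bounded linear maps $\cT_k:\cH_k(s)\to\cH_l(s_*)$, $l\ne k$, depending only on $U$, its marked points and the arcs, with the following property. If $u_\eps\in\cH_k^\eps(s)$ and $u_\eps\to u$ uniformly on $N_k(s)$, then $T_ku_\eps\to\cT_ku$ uniformly on $N_l(s_*)$.
\end{prop}

\begin{proof}
Assume that $u_\eps(v_k)=0$. Consider the following problem for a function $w$.
\begin{enumerate}[(i)]
\item $w$ is harmonic in $U\setminus\pi_k$, and $w+\iota u$ is harmonic across $\pi_k$, where $\iota$ is the local indicator of the left side. It is bounded, except possibly near $z_k$ when $z_k\in U$.
\item On the two arcs of $A_0\setminus\{d_0,q_k\}$, $w$ equals $0$ and $\pm u(q_k)$. The choice of arc and the sign are fixed by the direction of the arrows on $\partial D$.
\item For $j\ge1$, $w$ is constant on $A_j\setminus\{z_k\}$ and $\partial_nw(d_j)=0$.
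\item If $z_k\in U$, then on $Q_r\setminus Q_{r/3}$ the function $w$ is within $o(1)$, as $r\to0$, of a function harmonic inside $Q_r$.
\end{enumerate}

\emph{Uniqueness.} The problem is linear, so let $u=0$. By Green's formula, the coefficients of the singular part of $w$ at $z_k$ can be computed on $Q_r\setminus Q_{r/3}$, and by (iv) they all vanish. So $w$ is bounded and harmonic in $U$. It is zero on $A_0$ and constant on each $A_j$. A positive maximum or negative minimum would be attained on some $A_j$, where Hopf's lemma contradicts (iii). Thus $w=0$.

\emph{Compactness.} Let $w_\eps=T_ku_\eps$. Let $\Lambda_\eps$ be the larger of $1$ and the maximum of $|w_\eps|$, where we exclude a small fixed square $Q_{r_0}$ from the maximum if $z_k\in U$. Put $\hat w_\eps=w_\eps/\Lambda_\eps$ and $\hat u_\eps=u_\eps/\Lambda_\eps$, and pass to a subsequence along which $\hat u_\eps\to\hat u$.

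By \eqref{eq:local} and Lemma~\ref{lem:tip}, applied on successively smaller squares, $\hat w_\eps$ is bounded outside each $Q_r$. By \eqref{eq:w}, $\hat w_\eps+\iota\hat u_\eps$ is harmonic across the cut. Lemma~\ref{lem:compact} now gives a subsequential limit $\hat w$, locally uniformly on $\overline U\setminus\{d_0,q_k,z_k\}$ with the two sides of the cut distinguished. It satisfies (i) and (ii) with data $\hat u$. Lemma~\ref{lem:hopf} gives (iii). Finally, \eqref{eq:local} and Lemma~\ref{lem:tip} give (iv), because $\hat u(z_k)=0$.

Suppose that $\Lambda_\eps\to\infty$. Then $\hat u=0$, so $\hat w=0$. We claim that $\hat w_\eps\to0$ uniformly also near $d_0$, near $q_k$, and near $z_k$ if $z_k\in\partial U$. Stop the walk when it leaves a small disc about the point or hits the discrete boundary. Near $d_0$ use the maximum principle. At the other two points the cut is a crosscut of a simply connected region, so $|W_\tau|\le1$, and we use \eqref{eq:local}. This proves the claim, which contradicts the definition of $\Lambda_\eps$.

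Hence $\Lambda_\eps$ is bounded, and $w_\eps$ converges to the unique solution of (i)--(iv), which we call $\cT_ku$. The proof that $\Lambda_\eps$ is bounded used only that $u_\eps$ is bounded. So $\Lambda_\eps\le C$ for small $\eps$, uniformly over $|u_\eps|\le1$. By convergence of exit laws, every $u\in\cH_k(s)$ is a limit of discrete harmonic functions on a smaller neighborhood. Therefore $\cT_k$ is everywhere defined and bounded.
\end{proof}

\subsection{Completing the proof}

\begin{prop}\label{prop:traces}
The trace $\tr(T_1\cdots T_n)$ converges as $\eps\to0$. Its limit is the same for all families $P_\eps$ that satisfy \textup{(A)} and $\gamma(E_\eps)\to0$.
\end{prop}

\begin{proof}
Put $S=T_1\cdots T_n$ and $\cS=\cT_1\cdots\cT_n$, and drop the index $n$ from $N_n$ and $\cH_n$. Fix $0<s''<s'<s<s_*$.

Stop $X$ when it leaves $N(s)$ or hits $\partial D$ or a large hole. Merge the stopping points on $\partial D$ into one state, and those on the large hole, if there is one, into another. Represent each merged state by one of its vertices. Let $\omega(x,b)$ be the resulting exit law. It reproduces the range of $T_1$ near $\pi_n$, and $T_n$ uses only values there. So
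\begin{equation}\label{eq:tr}
\tr S=\sum_b\big(S\,\omega(\cdot,b)\big)(b).
\end{equation}

Let $x_*$ be a vertex nearest to a fixed point of $\pi_n\cap U$. We claim that for small $\eps$,
\begin{equation}\label{eq:harnack}
\omega(x,b)\le C\,\omega(x_*,b)\qquad\text{for all $b$ and all }x\in N(s').
\end{equation}
For a merged state, $\omega(x_*,b)\ge c$ by Proposition~\ref{prop:BM}. For any other $b$ with $\omega(x,b)>0$, (M) gives a path of inner vertices from $x$ to $b$ on which $\omega(\cdot,b)\ge\omega(x,b)$.

The boundary of $N((s+s')/2)$ meets $U$ in one or two crosscuts. For each crosscut take two thin tubes from $x_*$. They run to its middle, cross each other there, and follow it to its two ends and slightly beyond $\partial U$. Choose one stopped trajectory in each of these at most four tubes. Together with the discrete boundary, they separate $N(s')$ from $b$. So there is one tube all of whose trajectories meet the path. The walk from $x_*$ therefore hits the path with probability at least $c$, and \eqref{eq:harnack} follows.

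Put $\nu(b)=\omega(x_*,b)$ and $M_b=\omega(\cdot,b)/\nu(b)$. States with $\nu(b)=0$ do not contribute to \eqref{eq:tr}. By \eqref{eq:harnack} and Lemma~\ref{lem:compact}, the functions $M_b$ are within $o(1)$ on $N(s'')$, uniformly in $b$, of a fixed compact subset of $\cH(s'')$. Along a subsequence, the law of $(b,M_b)$ under $\nu$ thus converges to a probability measure $\Pi$ on $N(s)\times\cH(s'')$. Proposition~\ref{prop:T} and \eqref{eq:tr} give
\[
\tr S\longrightarrow\int(\cS M)(b)\,\Pi(db,dM).
\]
Convergence of the exit laws also gives
\begin{equation}\label{eq:reproduce}
u=\int u(b)\,M\,\Pi(db,dM)\quad\text{on }N(s''),\qquad\text{for }u\in\cH(s_1),\ s_1>s .
\end{equation}

Now take a second family and any subsequence. Construct $\Pi'$ in the same way, with all three radii larger than $s$. Applying \eqref{eq:reproduce} first for $\Pi'$ and then for $\Pi$, we get
\[
\int(\cS M)(b)\,d\Pi=\iint(\cS M)(b')\,M'(b)\,d\Pi'\,d\Pi
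=\int\Big(\cS\!\int M'(b)M\,d\Pi\Big)(b')\,d\Pi'=\int(\cS M')(b')\,d\Pi' .
\]
So all subsequential limits, for both families, coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
By Propositions~\ref{prop:trace} and~\ref{prop:traces}, every joint cumulant of order at least two of the variables $\bar h(z_i^\eps)$ and any number of copies of the $Z_j$ has the same limit for $P_\eps$ as for $P^0_\eps$. The same is then true of the centered moments, so \eqref{eq:limit} carries over from $P_\eps^0$ to $P_\eps$. The vector $\mathcal Z$ has Gaussian tails and is determined by its moments, which gives convergence in distribution.
\end{proof}

\section{Holes of positive capacity}\label{sec:nec}

Throughout this section the extra holes lie in a compact set $\Sigma\subset U$. Let $\cO\subset U$ be a thin connected open collar of $A_0$ whose closure avoids $\Sigma$ and $A_1,\dots,A_g$.

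\subsection{The moments determine the Green's function}

\begin{lem}\label{lem:determine}
Let $P^\pm_\eps$ be two tileable markings of the extra holes. Along a subsequence, all joint moments of increments of $\bar h$ along disjoint segments in $\cO$ converge for both. If the limiting second and third moments agree, then $G^+(x,y)-G^-(x,y)\to0$ locally uniformly for $x,y\in\cO$.
\end{lem}

\begin{proof}
Put $\Xi^\pm=\Phi^\pm-\Phi^0$. This function is single valued. The three walks coincide as long as they stay in a slightly larger collar $\cO'$, and also after they hit $\partial D$. Hence $\Xi^\pm(x,y)$ is harmonic for simple random walk in $x\in\cO'$, and vanishes for $x\in\partial D$. In the variable $y\in\cO'$ it is discrete holomorphic, and its real part vanishes on $\partial D$.

Fix a curve between the inner sides of $\cO$ and $\cO'$. Each time a walk reaches this curve, it has probability at least $c$ of hitting $\partial D$ before leaving $\cO'$. So after it first leaves $\cO'$, its expected number of visits to $y\in\cO$ is bounded. This bounds $\Re\Xi^\pm$. Next, $|\Im\Xi^\pm|\le2$ on faces adjacent to $\partial D$, since each edge of $\partial D$ is traversed at most once. By the Beurling estimate, the gradient of $\Xi^\pm$ in $y$ is $O(\dist(y,\partial D)^{-1/2})$. Summing along a shortest path to $\partial D$ bounds $\Im\Xi^\pm$.

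Along a subsequence, $\Xi^\pm$ therefore converges with all derivatives. The limit, which we again call $\Xi^\pm$, is holomorphic in $y$ and harmonic in $x$, and vanishes for $x\in A_0$. By (K1) and (K2), the moments converge, with $F_+$ replaced by
\[
S^\pm=F_++4\partial_x\Xi^\pm .
\]
By reflection, $\partial_x\Xi^\pm\,dx$ is holomorphic at $d_0$. So (K3) shows that the meromorphic function $R=S^+/S^-$ satisfies $R(x,y)\to1$ as $x\to d_0$, for each $y$.

Suppose that the second and third moments agree. Put
\[
\Gamma_\pm=S^\pm(x,y)S^\pm(y,z)S^\pm(z,x),
\]
and let $\Gamma'_\pm$ be the product around the reversed cycle. By (K2), the quantities $S^\pm(x,y)S^\pm(y,x)$ and $\Gamma_\pm+\Gamma'_\pm$ do not depend on the sign, and hence neither does $\Gamma_\pm\Gamma'_\pm$. By analyticity, $\Gamma_+\equiv\Gamma_-$ or $\Gamma_+\equiv\Gamma_-'$. The second case is impossible, because $\Gamma_+/\Gamma'_-\to-1$ as the three points merge.

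Thus $R(x,y)R(y,x)=1$ and $R(x,y)R(y,z)R(z,x)=1$. These give $R(y,z)=R(x,z)/R(x,y)$, and letting $x\to d_0$ shows that $R\equiv1$. So $\Xi^+-\Xi^-$ is antiholomorphic in $x$ and vanishes on $A_0$. It is therefore zero.
\end{proof}

\subsection{Extremal markings}

\begin{lem}\label{lem:policy}
Fix a vertex $y\in\cO$. There are tileable markings $P^\pm_\eps$ such that $V^\pm=G^\pm(\cdot,y)$ satisfy $\Delta_\eps V^+\le0$ and $\Delta_\eps V^-\ge0$ at every vertex of every extra hole.
\end{lem}

\begin{proof}
A tileable marking exists: in each extra hole, mark a vertex from which the walk of $P^0_\eps$ can reach $o$ in the fewest steps. Among tileable markings, choose one that maximizes $\sum_xV(x)$, where $V=G(\cdot,y)$.

The function $V$ is constant on each hole. Suppose that $\Delta_\eps V(v)>0$ at a vertex $v$ of an extra hole $H$. Then $v$ is on the rim of $H$, and we move the mark of $H$ to $v$. For the new walk, $V$ is strictly subharmonic at $v$ and satisfies the same equations as before at all other vertices.

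The new marking is tileable. Otherwise the new walk would have a recurrent class not containing $o$. This class must meet $H$, so it contains $v$. It does not contain $y$, from which $o$ can be reached through $\cO$. Averaging the generator applied to $V$ against the stationary law of the class gives a contradiction.

By the maximum principle, the new Green's function is at least $V$, and strictly larger at $v$. This contradicts maximality. Minimizing instead of maximizing gives $P^-_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Pass to a sequence along which $\gamma(E_\eps)\ge c$. For $\xi\in\{1,\i\}$, write $\nabla_\xi u(x)=\eps^{-1}(u(x+\eps\xi)-u(x))$.

By (K1), $\nabla_\xi G^0(\cdot,y)(x)$ converges to a function that is harmonic in $y\in U\setminus\{x\}$ and has a pole at $x$. So for each $x$ it is nonzero at some $y\in\cO$. Cover $\Sigma$ by finitely many closed discs such that, near each disc and for each $\xi$, this limit has a strict sign for some $y\in\cO$.

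Every point of $E_\eps$ lies within $\eps$ of an edge of an extra hole. By (T1), after passing to a subsequence, there are a disc $B$ of the cover and a direction $\xi$ for which the set
\[
E'_\eps=\{\zeta\in E_\eps\cap B:\ \zeta\text{ is within $\eps$ of an edge of an extra hole parallel to }\xi\}
\]
has capacity at least $c$. Take the point $y$ belonging to $B$ and $\xi$, rounded to a vertex. Take the markings of Lemma~\ref{lem:policy}, and put $V^0=G^0(\cdot,y)$.

Outside the extra holes, $V^\pm$ and $V^0$ satisfy the same equations. Hence
\begin{equation}\label{eq:riesz}
V^-\le V^0,\qquad V^+=V^0+\sum_vG^0(\cdot,v)\,\mu(v),
\end{equation}
where $\mu=-\Delta_\eps V^+\ge0$ and $v$ runs over the vertices of the extra holes. We show that the total mass $\|\mu\|$ is bounded below.

Let $\nu$ be the measure given by (T2) for $E'_\eps$. For $\zeta\in E'_\eps$, choose an edge $[x_\zeta,x_\zeta+\eps\xi]$ of an extra hole within $\eps$ of $\zeta$. Let $k_\eps(z)$ be the average of $1/z$ over the disc of radius $\eps$ about $z$. By (K1) and the asymptotics of the potential kernel,
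\[
\nabla_\xi G^0(\cdot,v)(x_\zeta)=-\frac1{2\pi}\Re\big[\xi\,k_\eps(\zeta-v)\big]+O\Big(1+\frac\eps{\eps^2+|\zeta-v|^2}\Big).
\]
Integrate against $\nu(d\zeta)$. The first term is bounded because $\|\frac1z*\nu\|_\infty\le1$, and the second because $\nu(B(v,r))\le r$. Both bounds are uniform in $v$.

Since $V^+$ is constant on each hole, $\nabla_\xi V^+(x_\zeta)=0$. So \eqref{eq:riesz} and the choice of $y$ give
\[
c\,\nu(E'_\eps)\le\Big|\int\nabla_\xi V^0(x_\zeta)\,\nu(d\zeta)\Big|\le C\|\mu\| .
\]
Thus $\|\mu\|\ge c$.

Fix $x\in\cO$. Comparison with simple random walk killed on the boundary of $P^0_\eps$ gives $G^0(x,v)\ge c$ for $v\in\Sigma$. By \eqref{eq:riesz}, $G^+(x,y)-G^-(x,y)\ge c$. Lemma~\ref{lem:determine} now shows that, along a further subsequence, some second or third moment has different limits for $P^+_\eps$ and $P^-_\eps$.
\end{proof}

\section{Infinitely many holes}\label{sec:inf}

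\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Regard all holes of $P^0_\eps$ as large, and choose the arcs $\pi_k$ to avoid $\mathcal A$. The arguments of Sections~\ref{sec:walk} and~\ref{sec:moments} are local and apply away from $\mathcal A$. The one exception is the proof of Proposition~\ref{prop:T}, where we must add a linear condition at each $a\in\mathcal A$.

Let $C_m=\partial B(a,r_m)$. After discarding finitely many radii, the closed disc bounded by $C_1$ meets no other point of $\mathcal A$ and none of the sets $N_k(2s_*)$. Call a function \emph{admissible} if it is harmonic in $U$ and constant on each hole, with $\partial_n=0$ at each marked point. By Hopf's lemma, admissible functions obey the strong maximum principle.

The region between $C_1$ and $C_m$ contains finitely many holes. For continuous $f$ on $C_1$, there is a unique admissible function $u_m[f]$ in this region which equals $f$ on $C_1$ and $0$ on $C_m$. Indeed, its values on the holes solve a square linear system, which is injective by the maximum principle.

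Let $[\alpha_l,\beta_l]$ be the range of $u_m[f]/u_m[1]$ on $C_l$, for $l<m$. The functions $u_m[f]-\alpha_lu_m[1]$ and $\beta_lu_m[1]-u_m[f]$ are nonnegative between $C_l$ and $C_m$, and their sum is $(\beta_l-\alpha_l)u_m[1]$. By \eqref{eq:annuli}, Harnack's inequality holds on $C_{l+1}$ with a constant depending only on $\lambda$. It gives
\[
\beta_{l+1}-\alpha_{l+1}\le\theta(\beta_l-\alpha_l)\qquad\text{for }l+1<m,
\]
with $\theta=\theta(\lambda)<1$. So the range $I_m(f)=[\alpha_{m-1},\beta_{m-1}]$ has length at most $\theta^{m-2}\osc f$. Let $\ell_m(f)\in I_m(f)$ be the value of the ratio at a fixed point of $C_{m-1}$. This is a positive linear functional with $\ell_m(1)=1$.

Now let $w$ be a subsequential limit of $\hat w_\eps$ as in the proof of Proposition~\ref{prop:T}. It is admissible near $a$. By the discrete maximum principle, the values of $\hat w_\eps$ inside $C_m$ are controlled by those next to $C_m$. So the extrema of $w$ over the closed disc are attained on $C_m$.

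Put $M=\max_{C_m}w$. Then $w-M\le u_m[w]-Mu_m[1]$ between $C_1$ and $C_m$, while $\max_{C_{m-1}}w\ge M$. Hence $M\le\max I_m(w)$, and likewise $\min_{C_m}w\ge\min I_m(w)$. It follows that $\hat w_\eps\to w$ uniformly near $a$, and that
\begin{itemize}
\item[(v)] $w$ is continuous at $a$, and $w(a)=\lim_{m\to\infty}\ell_m(w|_{C_1})$.
\end{itemize}
This condition is linear and depends only on the marked domain.

Suppose that a solution of (i)--(v) with $u=0$ has a positive maximum. Then it is strictly below this maximum in $U$. Condition (iii) prevents the maximum from lying on a hole, and (v) prevents it from lying at $a$. So uniqueness holds, and Propositions~\ref{prop:T} and~\ref{prop:traces} remain valid. Thus the left side of \eqref{eq:limit} exists and is the same for all the families in the theorem.

Finally, for each $N$ choose an approximation of $U_N$ as in \cite{Nic25}, with mesh $\eps_N\to0$. Take it so fine that its boundary curves and marks are within $1/N$ of those of $U_N$, and that the given moment is within $1/N$ of the right side of \eqref{eq:limit} for $U_N$. These polyominoes approximate $U$. So the right sides for $U_N$ converge to the common limit.
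\end{proof}

\begin{thebibliography}{KPW00}\small
\bibitem[Bas23]{Bas23} M. Basok, Dimers on Riemann surfaces and compactified free field, arXiv:2309.14522.
\bibitem[Bas25]{Bas25} M. Basok, Kenyon's identities for the height function and compactified free field in the dimer model, arXiv:2511.03804.
\bibitem[BGG26]{BGG26} G. Borot, V. Gorin and A. Guionnet, Macroscopic asymptotics in discrete beta-ensembles and random tilings, arXiv:2601.16377.
\bibitem[BLR20]{BLR20} N. Berestycki, B. Laslier and G. Ray, Dimers and imaginary geometry, \emph{Ann. Probab.} 48 (2020).
\bibitem[BLR24]{BLR} N. Berestycki, B. Laslier and G. Ray, Dimers on Riemann surfaces I, \emph{Ann. Inst. Henri Poincar\'e D} (2025); II, \emph{Probab. Math. Phys.} (2024).
\bibitem[BMR26]{BMR26} N. Berestycki, S. Mason and L. Rey, Massive holomorphicity of near-critical dimers and sine-Gordon model, arXiv:2603.06498.
\bibitem[BN25]{BN25} T. Berggren and M. Nicoletti, Gaussian free field and discrete Gaussians in periodic dimer models, arXiv:2502.07241.
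\bibitem[CD26]{CD26} D. Chelkak and Z. Deiman, Domino tilings of black-and-white Temperleyan cylinders, arXiv:2601.13332.
\bibitem[DG15]{DG15} J. Dub\'edat and R. Gheissari, Asymptotics of height change on toroidal Temperleyan dimer models, \emph{J. Stat. Phys.} 159 (2015).
\bibitem[Gar70]{Gar70} J. Garnett, Positive length but zero analytic capacity, \emph{Proc. Amer. Math. Soc.} 24 (1970).
\bibitem[Gor21]{Gor21} V. Gorin, \emph{Lectures on Random Lozenge Tilings}, Cambridge University Press, 2021.
\bibitem[How60]{How60} R. Howard, \emph{Dynamic Programming and Markov Processes}, MIT Press, 1960.
\bibitem[Ken00]{Ken99} R. Kenyon, Conformal invariance of domino tiling, \emph{Ann. Probab.} 28 (2000).
\bibitem[Ken01]{Ken01} R. Kenyon, Dominos and the Gaussian free field, \emph{Ann. Probab.} 29 (2001).
\bibitem[KPW00]{KPW00} R. Kenyon, J. Propp and D. Wilson, Trees and matchings, \emph{Electron. J. Combin.} 7 (2000).
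\bibitem[LL10]{LL10} G. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.
\bibitem[Nic25]{Nic25} M. Nicoletti, Temperleyan domino tilings with holes, arXiv:2503.12082.
\bibitem[Tol03]{Tol03} X. Tolsa, Painlev\'e's problem and the semiadditivity of analytic capacity, \emph{Acta Math.} 190 (2003).
\bibitem[Tol14]{Tol14} X. Tolsa, \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory}, Birkh\"auser, 2014.
\bibitem[Vit67]{Vit67} A. G. Vitushkin, The analytic capacity of sets in problems of approximation theory, \emph{Russian Math. Surveys} 22 (1967).
\bibitem[YY11]{YY11} A. Yadin and A. Yehudayoff, Loop-erased random walk and Poisson kernel on planar graphs, \emph{Ann. Probab.} 39 (2011).
\end{thebibliography}

\end{document}
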